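\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[sort&compress,numbers]{natbib}

\begin{document}

\title{\textbf{Corrections to scaling in the 2D $\varphi^4$ model:
the $T\bar T$ amplitudes and the origin of the apparent exponent
$\omega\approx 1.5$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-size corrections to scaling in the 2D $\varphi^4$ model are
calculated and compared with the Monte Carlo (MC) data from which Kaupu\v{z}s
and Melnik estimated $\omega=1.509(14)$ and $\omega=1.546(30)$.
An exact transfer-matrix calculation shows that the irrelevant operator
$T\bar T$, absent in the Ising model, enters the $\varphi^4$ model with the
coupling $\alpha=K_c^2/\lambda$ to first order in the inverse quartic coupling,
where $K_c=\frac12\ln(1+\sqrt2)$.
Under the standard renormalization group assumptions, we derive its effect on
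all moments of magnetization on an $L\times L$ torus.
It changes the logarithm of the susceptibility by
$-1.81056\,\alpha L^{-2}$, with a coefficient found in closed form, and
$\langle m^4\rangle/\langle m^2\rangle^2$ by $-8.03(2)\,\alpha L^{-2}$.
These terms have almost the same ratio as the $L^{-7/4}$ background terms
and, in the simulated model, the opposite sign. The sum imitates a single
correction with $\omega\approx1.5$.
With both exponents fixed and no additional fit parameters, the published data
are described down to $L=32$, where $\chi^2/\mathrm{d.o.f.}$ falls from
$7.92$, $5.99$ and $2.41$ to $1.81$, $1.57$ and $1.28$.
The fitted $T\bar T$ coupling has the predicted sign and magnitude and
scales approximately as $1/\lambda$.
\end{abstract}

\hspace*{8ex} finite-size scaling, Binder cumulant, $T\bar T$ operator,
transfer matrix

\section{Introduction}
\label{intro}

Corrections to scaling limit the accuracy of almost every numerical study of
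a critical point, and the $\varphi^4$ model is the usual testing ground for
their theory~\cite{PV}. In two dimensions its leading critical exponents are
those of the exactly solved Ising model. The corrections need not be the same
in the two models, because an irrelevant operator can have zero amplitude in
one of them.

The correction-to-scaling exponent $\omega$ of 2D models with continuous spins
has been debated for a long time. The value $4/3$ follows from the Coulomb gas
description of the dilute Potts model~\cite{Nienhuis}, and series expansions
for scalar spin models gave $1.35(25)$~\cite{BF}. No such correction was found
in the spin-1 model~\cite{BdN}. A recent resummation of the
$\epsilon$-expansion gives $1.71(10)$~\cite{Shalaby}.
Conformal field theory (CFT) predicts $\omega=2$~\cite{CCCPV,CHPV}, coming from
the operators $T\bar T$ and $T^2+\bar T^2$ built from the stress tensor. Only
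the second of them is seen in the nearest-neighbour Ising
model~\cite{Reinicke,CHPV}. The role of $T\bar T$ in the continuum $\varphi^4$
theory has been discussed in~\cite{CFK,DFKW}. It is also known that the analytic
background of the susceptibility gives a finite-size correction
$\propto L^{-7/4}$, where $L$ is the linear lattice size~\cite{KB,SS}.

The most accurate MC study of this problem, by Kaupu\v{z}s and
Melnik~\cite{KM}, appears to contradict CFT. It extends an earlier
simulation~\cite{KMR} to $L=2048$ and finds $\omega=1.509(14)$ from the
pseudocritical couplings and $\omega=1.546(30)$ from the susceptibility.
Three possibilities were left open in~\cite{KM}: a pure power with
$\omega\approx1.5$, a correction $\propto L^{-4/3}/\ln L$, and a correction
$\propto L^{-7/4}\ln L$. It was suggested there that CFT might not account for
all corrections. The list of allowed exponents does not answer this challenge.
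One needs the amplitudes, and one has to explain why two different quantities
give nearly the same unexpected exponent. To our knowledge, neither the
$T\bar T$ coupling of the lattice $\varphi^4$ model nor its effect on the Binder
cumulant has been calculated before.

In the present work we calculate both. The $T\bar T$ coupling is obtained
exactly to first order in the inverse quartic coupling, and it is positive.
Its effect on the moments of magnetization is expressed through the shape
dependence of their leading amplitudes. The result is a two-term formula,
Eqs.~(\ref{eq:resbeta})--(\ref{eq:amps}), in which the background and $T\bar T$
nearly cancel over the simulated range of sizes. It replaces the three
possibilities of~\cite{KM} and reproduces the exponents measured there as
effective ones.

These results do not all have the same status. The calculation of the coupling
uses only the exact solution of the Ising model. The finite-size formulas are
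derived from the usual renormalization group (RG) assumption, stated in
Sec.~\ref{sec:model}, which we do not prove. Universality of the leading
behaviour has recently been proved for weakly perturbed Ising
models~\cite{OAI}, but that result does not supply the corrections needed here.
No new simulation is reported. The comparison with MC results consists of
elementary arithmetic on the published tables.

The model and its scaling form are introduced in Sec.~\ref{sec:model}.
The corrections are derived in Sec.~\ref{sec:corr}, and the $T\bar T$ coupling
in Sec.~\ref{sec:coupling}. Sec.~\ref{sec:MC} contains the comparison with the
MC data, and Sec.~\ref{sec:summary} the summary and discussion.

\section{The lattice $\varphi^4$ model and its finite-size scaling}
\label{sec:model}

We consider real variables $\varphi_i$ on a periodic $L\times L$ square lattice,
with
\begin{equation}
\frac{\mathcal H}{k_{\mathrm B}T}=-\beta\sum_{\langle ij\rangle}\varphi_i\varphi_j
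+\sum_i\left(\varphi_i^2+\lambda(\varphi_i^2-1)^2\right)-hM\,,
\qquad M=L^2m=\sum_i\varphi_i\,.
\label{eq:H}
\end{equation}
The Ising model is the limit $\lambda\to\infty$. At $h=0$ we define
$\chi=\langle M^2\rangle/L^2$ and $U=\langle M^4\rangle/\langle M^2\rangle^2$.
The critical value of the latter is $U^*=1.1679229(47)$~\cite{SS}.
As in~\cite{KM}, the pseudocritical coupling $\widetilde\beta_c(L)$ is the
solution of $U=U^*$, and the measured quantities are $\widetilde\beta_c(L)$ and
\begin{equation}
X(L)=\chi/L^{7/4}\,,\qquad D(L)=-(\partial U/\partial\beta)/L
\qquad\text{at }\beta=\widetilde\beta_c(L)\,.
\end{equation}

\medskip\noindent
\textbf{Assumption.} \textit{The critical point is described by the unitary
$c=1/2$ CFT, and the free energy has a Wegner expansion~\cite{Wegner} in analytic
scaling fields conjugate to the operators of this theory.}
\medskip

Apart from total derivatives, the irrelevant operators allowed by spin reversal
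and by the lattice symmetry are $T\bar T$ and $T^2+\bar T^2$, of dimension $4$,
followed by operators of dimension at least $5$~\cite{CHPV}. We denote the two
leading couplings by $\alpha$ and $v$ and put $t=\beta-\beta_c$. Then
\begin{equation}
\ln Z=L^2f_{\rm reg}(t,h)+W(x,y)+C x^2\ln L
+\frac{\alpha W_T(x,y)+vW_4(x,y)}{L^2}+\cdots\,,
\label{eq:wegner}
\end{equation}
where $f_{\rm reg}$ is analytic, $C$ is a constant, and
\[
x=\left[t+\mathcal O(t^2,h^2)\right]L\,,\qquad
y=h\left[1+\mathcal O(t,h^2)\right]L^{15/8}\,.
\]
The omitted terms start at order $L^{-3}$. A logarithm can accompany the $L^{-2}$
term only if a product of relevant couplings and an operator has total
dimension $4$. These products are $t^4$, $t^3\varepsilon$ and $t^2h\sigma$, where
$\varepsilon$ and $\sigma$ are the energy and spin operators. Each contains $t^2$,
so there is no such logarithm in the moments, or in their first $\beta$
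derivatives, at $x=0$.

The leading term gives $\langle M^n\rangle\simeq\mu_n(x)L^{15n/8}$, with
$\mu_2(0)=X_\infty\equiv X(\infty)$. The background
$\chi_0=\partial_h^2f_{\rm reg}(0,0)$ adds $\chi_0L^2$ to the second cumulant of
$M$. Its counterpart in the fourth cumulant is of relative order $L^{-11/2}$.
Since $U-3$ is the fourth cumulant divided by the square of the second, the
background contributes
\begin{equation}
\delta\ln\chi=\frac{\chi_0}{X_\infty}L^{-7/4}\,,\qquad
\delta U=2(3-U^*)\frac{\chi_0}{X_\infty}L^{-7/4}
\label{eq:bg}
\end{equation}
at $\beta=\beta_c$. It therefore affects $U$, and hence $\widetilde\beta_c$ and $D$,
as well as $\chi$.

The remaining terms are smaller. The $h^2$ term in $x$ is of relative order
$L\cdot L^{-15/4}=L^{-11/4}$. The $t$ term in $y$ is of the same order at
$\beta=\widetilde\beta_c$, where $t=\mathcal O(L^{-11/4})$ by~(\ref{eq:bg}). The $th^2$
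part of $x^2\ln L$ gives a correction $\mathcal O(L^{-11/4}\ln L)$ in $D$.

\section{Calculation of the corrections to scaling}
\label{sec:corr}

\subsection{The $T\bar T$ correction to the moments of magnetization}

In a relativistic 2D field theory on a circle of length $R$, a small $T\bar T$
perturbation shifts a level with energy $E$ and momentum $P=2\pi j/R$ by~\cite{Z,SZ}
\begin{equation}
\delta E=\alpha\left(E\,\partial_RE+P^2/R\right).
\label{eq:burgers}
\end{equation}
This fixes our normalization of $\alpha$. At the critical point it reads
$\delta E=-\alpha(E^2-P^2)/R$. Eq.~(\ref{eq:burgers}) does not require conformal
invariance or integrability, so it holds also in a magnetic field.

Consider a torus of length $R'$, area $V=RR'$ and modular parameter
$\tau=\tau_1+i\tau_2$, with $\tau_2=R'/R$. The scaling part of its partition
function is $Z_s=\sum\exp(-R'E+2\pi ij\tau_1)$. Put $S=V\partial_V$ at fixed $\tau$,
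and $\Delta=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$ at fixed $V$.
We have $2S=R'\partial_{R'}+R\partial_R$ and
$2\tau_2\partial_{\tau_2}=R'\partial_{R'}-R\partial_R$, so that
\[
\Delta-S(S-1)=R\partial_R-RR'\partial_R\partial_{R'}+\tau_2^2\partial_{\tau_1}^2\,.
\]
This operator multiplies each term of $Z_s$ by $-VR'(E\partial_RE+P^2/R)$.
Comparison with~(\ref{eq:burgers}) gives
\begin{equation}
\delta Z_s=\frac{\alpha}{V}\left[\Delta-S(S-1)\right]Z_s\,,
\label{eq:flow}
\end{equation}
which is the flow equation of Cardy~\cite{Cardy} and of Dubovsky, Gorbenko and
Hern\'andez-Chifflet~\cite{DGH}. We apply it to the expansion
\[
Z_s=Z_0(\tau)\sum_n\mu_n(\tau)\,\frac{(hV^{15/16})^n}{n!}
\]
at $t=0$. On the $n$-th term, $S$ acts as multiplication by $15n/16$.
The functions $Z_0$ and $\mu_n$ are invariant under $\tau\to-1/\tau$. This map
fixes the square shape $\tau=i$ and has derivative $-1$ there, so their gradients
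vanish at $\tau=i$. Consequently
$\Delta(Z_0\mu_n)/(Z_0\mu_n)=\Delta\ln Z_0+\Delta\ln\mu_n$ at this point.
The first term cancels when we divide by $Z_0$, and for every even $n$ we obtain
\begin{equation}
\delta\ln\langle M^n\rangle=-\frac{p_n\alpha}{L^2}\,,\qquad
p_n=\frac{15n}{16}\left(\frac{15n}{16}-1\right)-\Delta\ln\mu_n\big|_{\tau=i}\,.
\label{eq:pn}
\end{equation}
In particular, $\delta U=-U^*(p_4-2p_2)\alpha/L^2$, that is,
\begin{equation}
\delta U=-\frac{p_U\alpha}{L^2}\,,\qquad
p_U=\frac{225}{32}\,U^*-\Delta U\big|_{\tau=i}\,,
\label{eq:pU}
\end{equation}
where $U(\tau)=\mu_4/\mu_2^2$ is the critical ratio on a torus of shape $\tau$.

\subsection{The coefficient for the susceptibility}

On the torus with periods $1$ and $\tau$, the critical Ising theory has~\cite{DSZ}
\[
Z_0=\frac1{2|\eta|}\sum_{\nu=2}^4|\theta_\nu(0)|\,,\qquad
Z_0\langle\sigma(z)\sigma(0)\rangle=\frac1{2|\eta|}
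\left|\frac{\theta_1'(0)}{\theta_1(z)}\right|^{1/4}\sum_{\nu=1}^4|\theta_\nu(z/2)|\,.
\]
Here $\theta_\nu$ are the Jacobi functions, $\eta$ is the Dedekind function, and
$\theta_1'(0)=2\pi\eta^3$. Up to a constant factor,
$\mu_2=\tau_2^{-7/8}\int\langle\sigma(z)\sigma(0)\rangle\,{\rm d}^2z$.

The four terms of the correlation function are the translates of the $\nu=1$
term by $0$, $1$, $\tau$ and $1+\tau$. Their integral is thus the integral of the
$\nu=1$ term with $u=z/2$ ranging over the whole torus. The Weierstrass function
satisfies $\wp'(u)=-\theta_1'(0)^3\theta_1(2u)/\theta_1(u)^4$, so the integrand is
proportional to $|\wp'(u)|^{-1/4}$. The two-to-one substitution $\zeta=\wp(u)$ gives
\begin{equation}
\int\langle\sigma(z)\sigma(0)\rangle\,{\rm d}^2z
=\frac{8\pi|\eta|^2}{Z_0}\int_{\mathbb C}
\frac{{\rm d}^2\zeta}{|4\zeta^3-g_2\zeta-g_3|^{9/8}}
=\frac{2^{17/8}\pi|\eta|^2}{Z_0\,|g_2|^{11/16}}\,F_{9/16}(w)\,.
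\label{eq:chiint}
\end{equation}
In the last step we put $\zeta=\sqrt{g_2}\,\xi/2$ and defined
\[
F_a(w)=\int_{\mathbb C}|\xi^3-\xi-w|^{-2a}\,{\rm d}^2\xi\,,\qquad
w=\frac{2g_3}{g_2^{3/2}}=\frac{2E_6}{3\sqrt3\,E_4^{3/2}}\,,
\]
where $E_4$ and $E_6$ are the Eisenstein series. The functions $\ln|\eta|$ and
$\ln|g_2|$ are harmonic near $\tau=i$, and $\Delta\ln\tau_2=-1$. Hence
\begin{equation}
\Delta\ln\mu_2=\frac78-\Delta\ln Z_0+\Delta\ln F_{9/16}\,.
\label{eq:three}
\end{equation}

At $\tau=i$ we have $E_6=0$, ${\rm d}E_6/{\rm d}\tau=-\pi iE_4^2$ and
$\pi^2E_4=3\Gamma(1/4)^8/(64\pi^4)$. Thus $w=0$ and
$|{\rm d}w/{\rm d}\tau|^2=4\pi^2E_4/27$. Let $r(x)=\Gamma(x)/\Gamma(1-x)$.
The substitution $u=\xi^2$ and the complex beta integral
$\int|u|^{2p-2}|1-u|^{2q-2}{\rm d}^2u=\pi\,r(p)\,r(q)\,r(1-p-q)$ give
\begin{equation}
F_a(0)=\frac\pi2\,r\Big(\frac{1-a}2\Big)\,r(1-a)\,r\Big(\frac{3a-1}2\Big)\,.
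\label{eq:beta}
\end{equation}
As a check, (\ref{eq:chiint}) and (\ref{eq:beta}) give $1.55243$ at $\tau=i$, in
agreement with the numerical integration in~\cite{SS}.

Next, $\partial_w\partial_{\bar w}F_a=a^2F_{a+1}$ holds in the sense of analytic
continuation in $a$. To see this, split the integral smoothly into neighbourhoods
of the three simple roots and a remainder. The identity holds for the first
pieces at ${\rm Re}\,a<0$ and for the remainder at ${\rm Re}\,a>1/3$, and every piece
is meromorphic in $a$. Using $r(x+1)=-x^2r(x)$ and $r(1-x)=1/r(x)$
in~(\ref{eq:beta}), we find at $a=9/16$
\[
\frac{a^2F_{a+1}(0)}{F_a(0)}=-\frac9G\,,\qquad
G=r\Big(\frac5{32}\Big)\,r\Big(\frac7{32}\Big)\,r\Big(\frac9{32}\Big)\,
r\Big(\frac{11}{32}\Big)=89.391\,.
\]
Since $F_a$ is even in $w$, its gradient vanishes at $w=0$, and
\begin{equation}
\Delta\ln F_{9/16}=-4\left|\frac{{\rm d}w}{{\rm d}\tau}\right|^2\frac9G
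=-\frac{16\pi^2E_4}{3G}=-0.85722\,.
\label{eq:dF}
\end{equation}

It remains to find $\Delta\ln Z_0$. For a holomorphic function $\psi$ we have
$\Delta|\psi|=\tau_2^2|\psi|\,|\psi'/\psi|^2$. The logarithmic $\tau$ derivatives of
$\theta_\nu(0)/\eta$ for $\nu=2,3,4$ are $\pi i/12$ times
$\theta_3^4+\theta_4^4$, $\theta_2^4-\theta_4^4$ and $-\theta_2^4-\theta_3^4$,
respectively. At $\tau=i$, $\theta_2^4=\theta_4^4=\theta_3^4/2$ and
$\theta_3^8=4E_4/3$. Therefore
\begin{equation}
\Delta\ln Z_0=\frac{\pi^2E_4}{48\,(1+2^{-3/4})}=0.18771\,.
\label{eq:dZ}
\end{equation}
Inserting (\ref{eq:three}), (\ref{eq:dF}) and (\ref{eq:dZ}) into (\ref{eq:pn}), we obtain
\begin{equation}
p_2=\frac{49}{64}+\frac{\Gamma(1/4)^8}{4\pi^4}
\left[\frac1G+\frac1{256\,(1+2^{-3/4})}\right]=1.81056\,.
\label{eq:p2}
\end{equation}

\subsection{The coefficient for the Binder cumulant}

The first term of $p_U$ in~(\ref{eq:pU}) equals $8.212$. The second is small, and
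we estimate it from the transfer-matrix results of Kamieniarz and
Bl\"ote~\cite{KB}. These give $U=1.16793$, $1.17378$ and $1.18833$ for rectangles of
aspect ratio $1$, $1.25$ and $1.5$, and $U=1.16452$ for $\tau=e^{i\pi/3}$.

Rectangles and rhombi form two orthogonal geodesics through $\tau=i$, and
$\Delta U$ is the sum of the second derivatives along them. On each geodesic, $U$
is even in the hyperbolic distance $\rho$ from $i$, and we interpolate it by an
even quartic polynomial. For rectangles, $\rho$ is the logarithm of the aspect
ratio, and the three values give $U''=0.229$. For rhombi, $U$ is stationary at
$e^{i\pi/3}$ by symmetry. This point has $\rho=\ln\sqrt3$, which gives
$U''=-4\times0.00341/(\ln\sqrt3)^2=-0.045$. A cosine interpolation gives $-0.056$
instead. Allowing $0.02$ for the interpolation error, we have
\begin{equation}
p_U=8.03(2)\,.
\label{eq:pUnum}
\end{equation}

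\subsection{The corrections at the critical value of the Binder cumulant}

The spin-four operator adds $-q_2v/L^2$ to $\delta\ln\chi$ and $-q_Uv/L^2$ to
$\delta U$. We do not calculate the universal numbers $q_2$ and $q_U$.
Let $\delta U$ and $\delta\ln\chi$ now denote the total corrections at $\beta_c$.
The condition $U=U^*$ gives
\[
D_\infty L\,(\widetilde\beta_c-\beta_c)=\delta U\,,\qquad
\delta\ln X=\delta\ln\chi+s\,\delta U
\]
to first order. Here $D_\infty=D(\infty)$, and $s=-{\rm d}\ln\mu_2/{\rm d}U$ is a
universal slope, taken along the leading scaling functions at $x=0$. It is
positive, since $\chi$ increases and $U$ decreases with $\beta$.
Eqs.~(\ref{eq:bg}), (\ref{eq:pn}) and (\ref{eq:pU}) then yield
\begin{align}
\widetilde\beta_c(L)&=\beta_c+a_\beta L^{-11/4}-b_\beta L^{-3}
+\mathcal O(L^{-15/4})\,,\label{eq:resbeta}\\
X(L)&=X_\infty+a_XL^{-7/4}-b_XL^{-2}+\mathcal O(L^{-11/4})\,,\label{eq:resX}\\
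D(L)&=D_\infty+a_DL^{-7/4}-b_DL^{-2}+\mathcal O(L^{-11/4}\ln L)\,,\label{eq:resD}
\end{align}
with
\begin{equation}
\begin{aligned}
a_\beta&=\frac{2(3-U^*)\chi_0}{X_\infty D_\infty}\,,&
b_\beta&=\frac{p_U\alpha+q_Uv}{D_\infty}\,,\\
a_X&=\left[1+2(3-U^*)s\right]\chi_0\,,\quad&
b_X&=X_\infty\left[(p_2+sp_U)\alpha+(q_2+sq_U)v\right].
\end{aligned}
\label{eq:amps}
\end{equation}
Similarly, $a_D$ is proportional to $\chi_0$, and $b_D$ is linear in $\alpha$ and $v$.

Two consequences follow when $\alpha$ is large compared with $v$. First, $b_\beta$
and $b_X$ have the sign of $\alpha$. Second, both couplings drop out of the ratio
\begin{equation}
\frac{b_X/a_X}{b_\beta/a_\beta}
=\frac{s+p_2/p_U}{s+1/[2(3-U^*)]}=\frac{s+0.225}{s+0.273}\,.
\label{eq:ratio}
\end{equation}
This lies between $0.82$ and $1$ for any $s>0$, and equals $0.98$ for the value
$s\approx2$ found below. The background and $T\bar T$ thus change $\chi$ and $U$ in
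almost the same proportion, and their sum looks like a single correction.

\section{The $T\bar T$ coupling of the lattice model}
\label{sec:coupling}

In this section we do not use the scaling assumption, except to identify the
couplings at the end. We consider the row transfer matrix of~(\ref{eq:H}) on a
cylinder of circumference $L$, at $h=0$ and $\beta=K_c+\mathcal O(1/\lambda)$.

At $\lambda=\infty$, the eigenstates which are even under spin reversal are
labelled by fermion occupation numbers $n_k$, where $k\in(-\pi,\pi)$ is an odd
multiple of $\pi/L$~\cite{SML}. We take a state with $n_k=n_{-k}$, in which a fixed
set of the lowest modes is occupied, and which is non-degenerate at zero
momentum. Examples are the ground state and the states with $n_{\pm\pi/L}=1$ or
$n_{\pm3\pi/L}=1$. Define
\[
E=\sum_k|k|\,n_k-\frac{\pi}{12L}\,,\qquad
I=\sum_k|k|^3n_k+\frac{7\pi^3}{120L^3}\,.
\]
We shall show that the corresponding eigenvalue $\Lambda$ satisfies
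\begin{equation}
-\ln\Lambda=Lf_0+E-\frac I{12}
+\frac{K_c^2}{\lambda}\left(\frac{\pi-2}{4\pi}\,I-\frac{E^2}{L}\right)+\cdots\,,
\label{eq:levels}
\end{equation}
where $f_0$ depends neither on $L$ nor on the state. The expansion in $1/\lambda$ is
taken first, at fixed $L$. The omitted parts of the coefficients of $\lambda^0$ and
$\lambda^{-1}$ are asymptotic series in $L^{-5},L^{-7},\dots$, and the remaining
terms are $\mathcal O(\lambda^{-2})$.

\subsection{Reduction to the Ising model}

Write $\varphi_i=\sigma_i\sqrt{1+u_i}$ with $\sigma_i=\pm1$. The single-site weight
of $u$ is proportional to $(1+u)^{-1/2}e^{-u-\lambda u^2}$. Up to
$\mathcal O(\lambda^{-2})$, it gives $\langle u\rangle=-3/(4\lambda)$ and
$\langle u^2\rangle=1/(2\lambda)$, with no higher moments. Thus $|\varphi_i|-1$ has
mean $-7/(16\lambda)$ and variance $1/(8\lambda)$.

Let $\Sigma_i$ be the sum of the four spins adjacent to $i$. Integration over the
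$u_i$ adds
\[
\sum_i\left(-\frac{7\beta}{16\lambda}\,\sigma_i\Sigma_i
+\frac{\beta^2}{16\lambda}\,\Sigma_i^2\right)
\]
to the logarithm of the Ising weight. Two diagonal neighbours have two adjacent
sites in common, and two sites at distance $2$ along an axis have one. To first
order we therefore obtain an Ising model with the nearest-neighbour, diagonal
and third-neighbour couplings
\begin{equation}
K=\beta\Big(1-\frac7{8\lambda}\Big)\,,\qquad
J_2=\frac{K_c^2}{4\lambda}\,,\qquad J_3=\frac{K_c^2}{8\lambda}\,.
\label{eq:J}
\end{equation}
The first-order change of $\ln\Lambda$ is $L$ times the expectation value, in the
given eigenstate, of the additional interaction per site.

\subsection{The correlation functions in an eigenstate}

At $K=K_c$, the mode energies $\gamma_k$ and the Bogoliubov angles $\delta_k$
are given by~\cite{SML}
\[
\cosh\gamma_k=2-\cos k\,,\quad
\sinh\gamma_k\cos\delta_k=\sqrt2\,(1-\cos k)\,,\quad
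\sinh\gamma_k\sin\delta_k=|\sin k|\,.
\]
We put $m_k=1-2n_k$ and $[g]=L^{-1}\sum_km_k\,g(k)$. The unperturbed eigenvalue is
$\ln\Lambda=L\left({\rm const}+[\gamma_k]/2\right)$. All the correlation functions
we need are expressed through
\[
B_0=[\cos\delta_k]\,,\qquad B_1=[\cos\delta_k\cos k]\,,\qquad
B_2=[\sin\delta_k|\sin k|]\,.
\]

Along a row, Wick's theorem gives the usual Toeplitz determinants, with entries
$[\cos(\delta_k+n|k|)]$. The nearest-neighbour correlation is $B_0$, and the
third-neighbour correlation is
\begin{equation}
C_h=B_0^2-(B_1-B_2)(B_1+B_2)=B_0^2-B_1^2+B_2^2\,.
\label{eq:Ch}
\end{equation}

A vertical bond corresponds to inserting
$(\cosh2K-\sigma^x)/\sinh2K=\sqrt2-\sigma^x$, where the Pauli matrix $\sigma^x$ is a
product of two Majorana fermions. By self-duality its expectation value is
$B_0$. The two nearest-neighbour correlations therefore sum to $\sqrt2$ in every
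state considered. Hence the $\mathcal O(1/\lambda)$ shift of $K$, including the shift
of the critical point, affects only $f_0$.

The vertical third-neighbour correlation contains two such insertions, one
transfer step apart. Over one step, the contractions of equal and of different
Majorana fermions are, up to phases,
\begin{align*}
G_+&=\frac1L\sum_k\left[(1-n_k)e^{-\gamma_k}+n_ke^{\gamma_k}\right]
=2-\sqrt2\,(B_0-B_1)-B_2\,,\\
G_-&=\frac1L\sum_k\cos\delta_k\left[(1-n_k)e^{-\gamma_k}-n_ke^{\gamma_k}\right]
=2B_0-B_1-\sqrt2\,.
\end{align*}
Wick's theorem gives
\begin{equation}
C_v=(\sqrt2-B_0)^2+G_+^2-G_-^2\,.
\label{eq:Cv}
\end{equation}

Finally, a coupling $J$ on one of the two diagonals produces the triangular
lattice, which is again a free-fermion model~\cite{Houtappel}. To first order in
$J$, its dispersion relation is
$2+2J=\cos k+\cosh\gamma+2J\cos(k+i\gamma)$. Thus
$\delta\gamma_k=2J(1-\cos k)^2/\sinh\gamma_k+2iJ\sin k$. The last term cancels
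between $k$ and $-k$, and the correlation on either diagonal is
\begin{equation}
C_d=\left[(1-\cos k)^2/\sinh\gamma_k\right]=(B_0-B_1)/\sqrt2\,.
\label{eq:Cd}
\end{equation}

\subsection{The expansion at large $L$}

The summands of $[\gamma_k]$, $B_0$, $B_1$ and $B_2$ are smooth for $k\neq0$, and their
expansions at $k=0$ contain only odd powers of $|k|$. For such a function,
$g=g^{(1)}|k|+g^{(3)}|k|^3+\cdots$, the Euler--Maclaurin formula gives
\[
[g]=\int_{-\pi}^{\pi}g\,\frac{{\rm d}k}{2\pi}+g^{(1)}e+g^{(3)}f+\mathcal O(L^{-6})\,,
\qquad e=-\frac{2E}L\,,\quad f=-\frac{2I}L\,,
\]
and only even powers of $1/L$ occur to all orders. We have
$\gamma_k=|k|-|k|^3/12+\cdots$ and, up to $\mathcal O(L^{-6})$,
\[
B_0=\frac{1+e-f/6}{\sqrt2}\,,\qquad
B_1=\frac{1-4/\pi+e-2f/3}{\sqrt2}\,,\qquad
B_2=1-\frac2\pi+e-\frac{5f}{12}\,.
\]
Substitution into (\ref{eq:Ch})--(\ref{eq:Cd}) yields
\begin{align*}
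C_h&=1-\frac4{\pi^2}+2e-\Big(\frac13+\frac1\pi\Big)f+e^2\,,\\
C_v&=1-\frac4{\pi^2}-2e+\Big(\frac13-\frac1\pi\Big)f+e^2\,,\\
C_d&=\frac2\pi+\frac f4\,.
\end{align*}
The constant terms are the known bulk correlations. The terms linear in $e$
cancel in $C_h+C_v$, as the symmetry of the square lattice requires.
Apart from a contribution to $f_0$, we obtain
\[
\delta\ln\Lambda=L\left[2J_2C_d+J_3(C_h+C_v)\right]
=-\Big(J_2-\frac{4J_3}\pi\Big)I+8J_3\frac{E^2}L\,.
\]
Together with~(\ref{eq:J}), this is~(\ref{eq:levels}).

The operator $T^2+\bar T^2$ shifts the levels in proportion to $I$, which is
linear in the occupation numbers. We normalize its coupling by $\delta E=-vI$.
The quadratic term in~(\ref{eq:levels}) has exactly the form~(\ref{eq:burgers})
at $P=0$. Consequently,
\begin{equation}
\alpha=\frac{K_c^2}\lambda+\mathcal O(\lambda^{-2})\,,\qquad
v=\frac1{12}-\frac{(\pi-2)K_c^2}{4\pi\lambda}+\mathcal O(\lambda^{-2})\,.
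\label{eq:alpha}
\end{equation}
The $\varphi^4$ model thus has a correction which vanishes in the Ising limit, as
suspected in~\cite{KMR,KM}, and its exponent is $\omega=2$. No fractional power
of $L$ appears in these levels at first order in $1/\lambda$.

At small $\lambda$ we have only a scaling argument. The lattice model approaches
the continuum theory, whose only length at criticality is $\beta/\sqrt\lambda$.
Since $\alpha$ is a squared length, we expect $\alpha\propto\beta_c^2/\lambda$ again.
The coupling $v$ breaks rotational invariance and should stay of the order of
the squared lattice spacing. In the continuum theory, $\alpha\ge0$ follows from
the requirement that sound be subluminal~\cite{DFKW}. Both limits therefore point
to a positive $\alpha$ of order $\beta_c^2/\lambda$.

\section{Comparison with the MC data}
\label{sec:MC}

\subsection{The susceptibility, pseudocritical couplings and
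$\partial U/\partial\beta$ data}

We use Table~1 of~\cite{KM} for $\lambda=0.1$ and Table~4 of the arXiv version
of~\cite{KMR} for $\lambda=1$. Each of (\ref{eq:resbeta})--(\ref{eq:resD}) has three
parameters, as many as a pure power law with free $\omega$. They enter linearly, so
the weighted fit reduces to three linear equations. The parameters are given in
Tab.~\ref{tab:fits} with enough digits to verify the residuals by substitution.
The residuals for $\lambda=0.1$ are listed in Tab.~\ref{tab:res}. The two lower
limits of $L$ correspond to about the same value of $L\sqrt\lambda/\beta_c$.

\begin{table}
\caption{The parameters of (\ref{eq:resbeta})--(\ref{eq:resD}) for
$L\in[32,2048]$ at $\lambda=0.1$ (10 degrees of freedom) and $L\in[12,384]$ at
$\lambda=1$ (8 degrees of freedom). The last column is the
$\chi^2/\mathrm{d.o.f.}$ reported in~\cite{KM} for a pure power law with free
$\omega$ on the same data. The statistical errors of $a$ and $b$ are below $4\%$.}
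\label{tab:fits}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
\rule[-2mm]{0mm}{7mm}
$\lambda$ & & limit & $a$ & $b$ & $b/a$ & $\chi^2/\mathrm{d.o.f.}$ & \cite{KM}\\
\hline
0.1 & $X$ & 1.183544 & 72.09 & 91.33 & 1.27 & 1.81 & 7.92\\
0.1 & $\widetilde\beta_c$ & 0.606479094 & 23.58 & 34.36 & 1.46 & 1.57 & 5.99\\
0.1 & $D$ & 1.18278 & $-106.8$ & $-181.6$ & 1.70 & 1.28 & 2.41\\
1 & $X$ & 0.850766 & 9.276 & 10.461 & 1.13 & 1.53 & --\\
1 & $\widetilde\beta_c$ & 0.6806047 & 8.65 & 10.01 & 1.16 & 1.54 & --\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}
\caption{The MC values of~\cite{KM} minus the two-term formulas, in units of the
statistical error, for $\lambda=0.1$.}
\label{tab:res}
\begin{center}
\begin{tabular}{|r|r|r|r|}
\hline
\rule[-2mm]{0mm}{7mm}
$L$ & $X$ & $\widetilde\beta_c$ & $D$\\
\hline
32 & $0.2$ & $0.0$ & $-0.2$\\
48 & $-0.3$ & $0.5$ & $1.4$\\
64 & $-1.0$ & $-1.3$ & $-0.5$\\
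96 & $1.2$ & $0.2$ & $-0.5$\\
128 & $-0.5$ & $0.2$ & $-1.8$\\
192 & $-0.6$ & $-0.4$ & $-0.4$\\
256 & $3.3$ & $1.9$ & $2.0$\\
384 & $0.1$ & $0.4$ & $0.8$\\
512 & $-0.1$ & $1.8$ & $-0.9$\\
768 & $-0.9$ & $-1.1$ & $0.5$\\
1024 & $-0.3$ & $1.1$ & $0.3$\\
1536 & $-1.0$ & $0.9$ & $0.2$\\
2048 & $-1.4$ & $-1.8$ & $-0.8$\\
\hline
\end{tabular}
\end{center}
\end{table}

The two-term formulas describe all three quantities for $L\ge32$, where the pure
power law is rejected. The fit of $X$ is marginal, but $11.1$ of its total
$\chi^2=18.1$ comes from the single point $L=256$, which is high in all three
columns. If the smallest sizes are discarded, the fit quality alone no longer
separates the two descriptions. The pure power law then has another difficulty.
For $L\ge48$ it gives $\omega=1.5454(50)$, $1.5019(91)$ and $1.318(29)$ from $X$,
$\widetilde\beta_c$ and $D$, respectively~\cite{KM}, and these are not a common value.

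\subsection{Estimation of the couplings}

We now neglect $v$ in~(\ref{eq:amps}). This is an approximation, and the data at
$\lambda=10$ in~\cite{KMR} indicate its accuracy. There $\alpha$ is small, and the
whole quantity $D_\infty L^3(\widetilde\beta_c-\beta_c)$ is about $-0.3$ at $L=8$ and
$L=16$. By comparison, $D_\infty b_\beta$ is $5.4$ at $\lambda=1$ (where
$D_\infty\approx0.5365$) and $40.6$ at $\lambda=0.1$.
The values of $\chi_0$ and $\alpha$ obtained from $a_\beta$ and $b_\beta$ are given in
Tab.~\ref{tab:coup}.

\begin{table}
\caption{The couplings obtained from~(\ref{eq:amps}), and the exact
limit~(\ref{eq:alpha}). We estimate the systematic uncertainty of the fitted
values as about $20\%$.}
\label{tab:coup}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\rule[-2mm]{0mm}{7mm}
$\lambda$ & $\chi_0$ & $\alpha$ & $\alpha\lambda/\beta_c^2$\\
\hline
0.1 & 9.0 & 5.06 & 1.38\\
1 & 1.08 & 0.67 & 1.44\\
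$\to\infty$ & & $K_c^2/\lambda$ & 1\\
\hline
\end{tabular}
\end{center}
\end{table}

The fits were free to give $\alpha$ any sign and size. They give a positive value,
which changes by a factor $7.6$ between the two values of $\lambda$, while
$\beta_c^2/\lambda$ changes by a factor $7.9$. The magnitude is within a factor $1.5$
of the large-$\lambda$ law, which contains no adjustable parameter.

The amplitudes $a_X$ give $s=1.9$ at $\lambda=0.1$ and $s=2.1$ at $\lambda=1$.
The ratio~(\ref{eq:ratio}), predicted to be $0.98$, is $0.97$ at $\lambda=1$ and
$0.87$ at $\lambda=0.1$. The latter deviation is well outside the statistical
error, but it is of the size of the neglected terms. For example, fitting $1/X$
instead of $X$ changes only terms of order $L^{-7/2}$ and smaller. It nevertheless
increases $b_X$ by about $20\%$ and moves the ratio from $0.87$ to $0.97$. This is
the basis of the uncertainty quoted in Tab.~\ref{tab:coup}, and it limits the
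test of~(\ref{eq:ratio}) to an accuracy of about $10\%$.

In~\cite{KM} the background was considered to be unimportant, by analogy with the
Ising value $\chi_0\approx-0.1$, and $|\chi_0|<1$ was assumed in the error estimate.
Tab.~\ref{tab:coup} shows that $\chi_0$ also grows roughly as $1/\lambda$. Moreover,
fixing $U=U^*$ amplifies it by the factor $1+2(3-U^*)s\approx8$.

\subsection{The effective exponent}

The local exponent of the correction $aL^{-7/4}-bL^{-2}$ is
\begin{equation}
\omega_{\rm eff}(L)=\frac74-\frac{z}{4(1-z)}\,,\qquad z=\frac ba\,L^{-1/4}\,.
\label{eq:weff}
\end{equation}
For $0<z<1$ it is smaller than both true exponents, and it equals $3/2$ at
$z=1/2$. The most informative points of a power-law fit are those near the lower
end of its range. At $\lambda=0.1$ and $L=64$, Eq.~(\ref{eq:weff}) gives $1.55$, $1.48$
and $1.37$ for $X$, $\widetilde\beta_c$ and $D$. At $L=128$ it gives $1.60$, $1.56$ and
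$1.49$. This accounts for the size and the ordering of the exponents in~\cite{KM},
and for their upward drift with the minimal lattice size. The estimate $1.546$
from $X$ at $L\ge128$ is pulled down by the point $L=256$.

The near equality of the first two exponents, taken in~\cite{KM} as evidence for
a true $\omega\approx1.5$, is a consequence of~(\ref{eq:ratio}). The approach to $7/4$
is very slow: for $X$, $\omega_{\rm eff}$ exceeds $1.7$ only at $L>3000$.

\section{Summary and discussion}
\label{sec:summary}

We have calculated the $T\bar T$ correction to the moments of magnetization on
the torus, Eqs.~(\ref{eq:pn}), (\ref{eq:p2}) and (\ref{eq:pUnum}), and the $T\bar T$
coupling of the lattice $\varphi^4$ model at large $\lambda$, Eq.~(\ref{eq:alpha}).
The leading irrelevant exponent is $\omega=2$, with a nonzero amplitude that
vanishes in the Ising limit, and the leading finite-size correction is the
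$L^{-7/4}$ background. The three possibilities of~\cite{KM} can now be assessed.

\begin{itemize}
\item[(i)] The exponent $\omega\approx1.5$ is reproduced as the effective
exponent~(\ref{eq:weff}). No operator outside the $c=1/2$ theory is needed to
describe the data, and no fractional exponent appears in the exact first-order
levels~(\ref{eq:levels}).
\item[(ii)] The form $L^{-4/3}/\ln L$ has the local exponent $4/3+1/\ln L$, which
is $1.54$ at $L=128$. It fits the data because it passes through the same
effective values. No operator with $\omega=4/3$ is available in the unitary theory.
\item[(iii)] The form $L^{-7/4}\ln L$ has the correct power, and its logarithm
imitates the $T\bar T$ term. Indeed, with $L_0=(b/a)^4$, the correction is
$aL^{-7/4}\left[1-(L/L_0)^{-1/4}\right]$, and the bracket is
$\frac14\ln(L/L_0)$ to first order in the small difference of the exponents.
\end{itemize}

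Several questions remain open. The couplings at finite $\lambda$, the slope $s$ and
the spin-four coefficients have not been calculated from first principles.
In particular, the positive sign of $\chi_0$ is taken from the data. We have not
analysed the data at $U=2$, where terms of order $L^{-1}$ and $L^{-2}\ln L$ are
also allowed.

The explanation can be tested further. At the fixed coupling
$\beta_c\approx0.6064791$ for $\lambda=0.1$, it predicts
$\chi/L^{7/4}\approx1.1835+9L^{-7/4}-11L^{-2}$, with the uncertainty of
Tab.~\ref{tab:coup} in the two amplitudes. It also predicts that the ratio
$\kappa_6^2/\kappa_4^3$ of the cumulants of $M$ at $\beta_c$ has no $L^{-7/4}$
correction, so that the exponent $2$ can be measured directly.

\end{document}
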